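# A short proof that the Dinh–Sibony measure of a polynomial semigroup is a weighted equilibrium measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Londhe proved, under a hypothesis on critical points, that the Dinh–Sibony measure of a finitely generated polynomial semigroup is the equilibrium measure of the Julia set in the external field given by the dynamical Green's function. We give a short proof that sums a geometric series and takes averages over discs. It needs no hypothesis on critical points. It also settles Londhe's conjecture on when the external field vanishes.

## 1. Statement and background

Let $g_1,\dots,g_N$ be non-constant polynomials with degrees $d_i$ and leading coefficients $\lambda_i$. Assume that some $d_i\ge 2$, and that $|\lambda_i|>1$ whenever $d_i=1$. This covers every finite generating set of a *polynomial semigroup* in the sense of [L].

Let $S=\langle g_1,\dots,g_N\rangle$. Its Julia set $J$ is the complement, in the Riemann sphere, of the largest open set on which $S$ is a normal family. Put
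$$
D=\sum_i d_i,\qquad \theta=\frac ND<1,\qquad F=\frac{\log|\lambda_1\cdots\lambda_N|}{D-N}.
$$
Let $W_n$ be the list of all $N^n$ compositions of $n$ generators, with repetitions. Their degrees sum to $D^n$. For $a\in\mathbb C$, counting roots with multiplicity, define
$$
\mu_{n,a}=\frac1{D^n}\sum_{g\in W_n}\ \sum_{g(x)=a}\delta_x,\qquad
u_{n,a}=\frac1{D^n}\sum_{g\in W_n}\log|g-a|,\qquad
G_a=\limsup_{n\to\infty}u_{n,a}.
$$

The *Dinh–Sibony measure* [DS] is the probability measure $\mu$ such that $\mu_{n,a}\to\mu$ weak\* for all $a$ outside a polar set. Call $a\in\mathbb C$ *good* if $\mu_{n,a}\to\mu$. Polar sets have zero area, so almost every $a$ is good. This is all that we use about $\mu$. Like [L], we take the existence of $\mu$ as part of the setting. The Appendix gives an independent proof of it.

The *dynamical Green's function* of [L] is the upper semicontinuous regularization
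$$
G_a^*(z)=\inf_{r>0}\ \sup_{|w-z|<r}G_a(w),\qquad a\text{ good}.
$$

For a compactly supported measure $\sigma$ and a function $Q$, write
$$
U^\sigma(z)=-\int\log|z-t|\,d\sigma(t),\qquad I(\sigma)=\int U^\sigma d\sigma,\qquad I_Q(\sigma)=I(\sigma)+2\int Q\,d\sigma .
$$
The capacity of a compact set $K$ is $\exp(-\inf I(\sigma))$, the infimum being over probability measures on $K$. An *external field* on $K$ is a lower semicontinuous function $Q:K\to(-\infty,\infty]$ that is finite on a set of positive capacity. Its *equilibrium measure* is the probability measure $\sigma$ on $K$ that minimizes $I_Q$. For this $\sigma$, the number $I_Q(\sigma)-\int Q\,d\sigma$ is the *modified Robin constant*.

**Theorem.** *There is a continuous function $G:\mathbb C\to[0,\infty)$ with the following properties.*

1. *$U^\mu+G=F$ everywhere on $\mathbb C$. In particular, $U^\mu$ is finite and continuous.*
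2. *$G_a^*=G$ for every good $a$.*
3. *$J$ is compact in $\mathbb C$, the function $Q=G|_J$ is an external field, and $\mu$ is its unique equilibrium measure. The modified Robin constant is $F$.*

### Previous results

For $N=1$ this is due to Brolin [Br]. Invariant measures for semigroups were constructed by Boyd [Bo] and Sumi [Su], and for general correspondences by Dinh and Sibony [DS].

Londhe [L, Theorems 1.6 and 6.3] proved the Theorem under an extra hypothesis: if the minimal generators have only one critical point in $\mathbb C$ between them, then it is not a point of $J$ with finite backward orbit. This excludes $\langle z^2,2z\rangle$, for example. His proof is the only one I know of. Extending an argument of Bharali and Sridharan [BS], it counts preimages in small discs by induction, with a case analysis at critical points. It then applies Arsove's continuity criterion, the principle of descent, the lower envelope theorem, and the variational characterization of weighted equilibrium measures.

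The telescoping series in Step 1 below is a standard device going back to Tate. Kawaguchi [K, Theorem B] used it to construct invariant currents with continuous potentials for systems of several morphisms. Continuity of $U^\mu$ can already be deduced by combining his theorem with [DS], so I do not claim it as new. Related constructions appear in [Be] for semigroups of Hénon maps and in [LV] for correspondences.

### What is new

The contribution is the proof in Section 2, which gives Londhe's theorem without the extra hypothesis. The idea is to average $u_{n,a}(z)$ over a disc in each variable. Averaging in $a$ produces a uniformly convergent sequence. Averaging in $z$ makes the logarithmic kernel continuous, so that weak\* convergence applies directly.

The proof uses neither the counting argument nor any of the four potential-theoretic results listed above. Merely inserting Kawaguchi's theorem into Londhe's proof would leave the last three in place. Apart from elementary analysis, we quote two textbook facts.

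**(M) Marty's criterion** [A, Chapter 5]. A family of meromorphic functions on a plane domain is normal if and only if the functions $|g'|/(1+|g|^2)$ are locally uniformly bounded.

**(E) Positivity of energy** [ST, Lemma I.1.8]. If $\sigma,\tau$ are compactly supported probability measures of finite energy, then $I(\sigma-\tau)\ge0$, with equality only if $\sigma=\tau$.

Section 3 deduces [L, Conjecture 1.9] and a sharp form of the capacity bound in [L, Theorem 1.8].

## 2. Proof of the Theorem

Choose $R\ge1$ such that $|g_i(z)|\ge|z|$ for all $i$ and all $|z|\ge R$. The same inequality then holds for every $g\in S$. So the functions $1/g$ are uniformly bounded near $\infty$, and $J$ is a compact subset of $\mathbb C$. Also,
$$
\operatorname{supp}\mu_{n,a}\subset\{t:|t|\le\max(R,|a|)\}. \tag{1}
$$

For an open disc $B$ with centre $z$ and radius $r$, let $\langle f\rangle_B$ denote the mean of $f$ over $B$ with respect to area $dA$. The mean of $\log|\cdot-t|$ over the circle with centre $z$ and radius $\rho$ is $\log\max(\rho,|z-t|)$. Hence
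$$
k_B(t):=\big\langle\log|\cdot-t|\big\rangle_B=\int_0^1 2s\,\log\max(rs,|z-t|)\,ds .
$$
Thus $k_B$ is continuous, and $k_B(t)$ decreases to $\log|z-t|$ as $r\downarrow0$. Put $\ell=k_{\mathbb D}$, where $\mathbb D$ is the unit disc. Then $\ell(t)=\log|t|$ for $|t|\ge1$.

### Step 1. Construction of $G$

Let $Tf=D^{-1}\sum_i f\circ g_i$, so that $u_{n,a}=T^n\log|\cdot-a|$. The operator $T$ is linear and order-preserving, and $T1=\theta$. Hence $\|Tf\|_\infty\le\theta\|f\|_\infty$.

The function $h=T\ell-\ell$ is continuous, and at $\infty$ it tends to $D^{-1}\sum_i\log|\lambda_i|=(1-\theta)F$. So $h$ is bounded, and
$$
T^n\ell=\ell+h+Th+\dots+T^{n-1}h \tag{2}
$$
converges uniformly on $\mathbb C$ to a continuous function $G$. Clearly $TG=G$ and $G-\ell$ is bounded. Since $T^n\ell\ge\theta^n\min\ell$, we have $G\ge0$.

Factoring the polynomials $g-a$ gives
$$
u_{n,a}(z)=c_n+\int\log|z-t|\,d\mu_{n,a}(t) \tag{3}
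$$
for a constant $c_n$. As $z\to\infty$ we have $u_{n,a}-T^n\ell\to0$ and $T^jh\to\theta^j(1-\theta)F$. Comparing (2) and (3) therefore gives $c_n=(1-\theta^n)F$.

### Step 2. $U^\mu+G=F$

Fix a disc $B$. By (1), $\mu$ has compact support in $\mathbb C$. By (1), (3) and the continuity of $k_B$,
$$
\langle u_{n,a}\rangle_B=c_n+\int k_B\,d\mu_{n,a}\ \longrightarrow\ F+\int k_B\,d\mu\qquad\text{for every good }a. \tag{4}
$$
By (1) again, the terms of this sequence are bounded uniformly in $n$ and in $a\in\mathbb D$.

Now average (4) over $a\in\mathbb D$. By the definition of $\ell$, the mean of $u_{n,a}(z)$ over $a\in\mathbb D$ is $T^n\ell(z)$. Fubini's theorem applies because $u_{n,a}(z)$ is bounded above for $(z,a)\in B\times\mathbb D$. So bounded convergence gives
$$
\langle G\rangle_B=\lim_{n}\,\langle T^n\ell\rangle_B=F+\int k_B\,d\mu. \tag{5}
$$
Shrink $B$ to its centre $z$. The left side tends to $G(z)$ by continuity. The right side tends to $F-U^\mu(z)$ by monotone convergence. This proves assertion 1.

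### Step 3. $G_a^*=G$

Let $a$ be good. There is a constant $C_a$ with $\log|\cdot-a|\le\ell+C_a$, so
$$
u_{n,a}\le T^n\ell+C_a\theta^n .
$$
Hence $G_a\le G$ everywhere, and the $u_{n,a}$ are uniformly bounded above on each disc $B$. By Fatou's lemma, (4) and (5),
$$
\langle G_a\rangle_B\ \ge\ \lim_n\,\langle u_{n,a}\rangle_B=\langle G\rangle_B .
$$
So $G_a=G$ almost everywhere, and in particular on a dense set. Since $G$ is continuous and $G_a\le G$, the two functions have the same supremum on every open disc. Thus $G_a^*=G$, which is assertion 2.

### Step 4. $\mu$ is carried by $J$

Let $B$ be an open disc whose closure misses $J$. By (M), there is a constant $C$ such that $|g'|\le C$ on $B\cap g^{-1}(\mathbb D)$ for all $g\in S$. The change of variables $a=g(z)$ gives
$$
\int_{\mathbb D}\mu_{n,a}(B)\,dA(a)=\frac1{D^n}\sum_{g\in W_n}\int_{B\cap g^{-1}(\mathbb D)}|g'|^2\,dA\ \le\ C^2A(B)\,\theta^n\ \longrightarrow\ 0 .
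$$
Since $B$ is open, $\mu(B)\le\liminf_n\mu_{n,a}(B)$ for every good $a$. Fatou's lemma now gives $\mu(B)=0$. Hence $\operatorname{supp}\mu\subset J$.

### Step 5. $\mu$ minimizes the weighted energy

By Step 2, $I(\mu)$ is finite. So $J$ has positive capacity, and the continuous function $Q=G|_J$ is an external field.

Let $\sigma$ be a probability measure on $J$. If $I(\sigma)=\infty$, then $I_Q(\sigma)=\infty$. Otherwise, substituting $Q=F-U^\mu$ gives
$$
I_Q(\sigma)-I_Q(\mu)=I(\sigma)-2\int U^\mu d\sigma+I(\mu)=I(\sigma-\mu).
$$
By (E), this is positive unless $\sigma=\mu$. Finally,
$$
I_Q(\mu)-\int Q\,d\mu=\int(U^\mu+Q)\,d\mu=F.
$$
This proves assertion 3 and completes the proof of the Theorem. ∎

## 3. The external field and the capacity of $J$

Londhe conjectured that $Q\not\equiv0$ for one, or equivalently every, finite generating set exactly when some point of $J$ has unbounded orbit [L, Conjecture 1.9]. He proved that the condition is necessary, and that it is sufficient if the orbit is also not dense in $\mathbb C$. For semigroups with such an orbit and with all $d_i\ge2$, he proved $\operatorname{cap}J>e^{-F}$ [L, Theorem 1.8].

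**Corollary.**

1. *$G(z)=0$ if and only if the orbit $\{g(z):g\in S\}$ is bounded. In particular, the conjecture holds.*
2. *$\operatorname{cap}J\ge e^{-F}$, with equality if and only if every point of $J$ has bounded orbit.*

*Proof.* For the first part we follow the usual argument for canonical heights, as in [K, §1.3]. If the orbit of $z$ is bounded, then $T^n\ell(z)=O(\theta^n)$, so $G(z)=0$. Conversely, suppose $G(z)=0$. Since $G\ge0$ and
$$
D^nG=\sum_{g\in W_n}G\circ g, \tag{6}
$$
$G$ vanishes on the whole orbit of $z$. The zero set of $G$ is bounded because $G-\ell$ is bounded. So the orbit is bounded.

For the second part we first check that $\operatorname{supp}\mu=J$, which is due to Boyd [Bo] when all $d_i\ge2$. By the Theorem, $G$ is subharmonic, $\Delta G=2\pi\mu$, and $\mu$ has no atoms. Suppose $\mu(B)=0$ for an open disc $B$. Then $G$ is harmonic on $B$, and hence so is each subharmonic summand in (6). So for each $g\in S$, the function $G$ is harmonic on the open set $g(B)$ away from the finitely many critical values of $g$. It follows that $\mu(g(B))=0$. Thus on $B$ every $g\in S$ omits the infinite set $\operatorname{supp}\mu$. By Montel's theorem, $B$ misses $J$. Together with Step 4, this gives $\operatorname{supp}\mu=J$.

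Now
$$
-\log\operatorname{cap}J\ \le\ I(\mu)=F-\int Q\,d\mu\ \le\ F .
$$
If $Q\not\equiv0$, the last inequality is strict, because $Q\ge0$ is continuous and $\operatorname{supp}\mu=J$. If $Q\equiv0$, then $\mu$ minimizes $I$, and both inequalities are equalities. The first part finishes the proof. ∎

## Appendix. Existence of $\mu$

This appendix is not needed for Londhe's theorem, whose statement presupposes $\mu$. It makes the paper independent of [DS] and identifies the good points exactly. It uses only the part of Section 2 before Step 2, where $\mu$ does not appear. For related equidistribution theorems see [Br, Bo, Su]. The strategy of combining an integral estimate with decay of multiplicities is familiar from [FJ].

Let $E$ be the set of $c\in\mathbb C$ such that $g_i(z)=c+\lambda_i(z-c)^{d_i}$ for all $i$. Since some $d_i\ge2$, it has at most one point.

**Proposition.** *For every $a\in\mathbb C\setminus E$, we have $u_{n,a}\to G$ in $L^2_{\rm loc}$, and $\mu_{n,a}\to\frac1{2\pi}\Delta G$ weak\*.*

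For $c\in E$ we have $\mu_{n,c}=\delta_c$ for all $n$. Since $\mu$ has no atoms, the good points are therefore exactly the points of $\mathbb C\setminus E$.

*Proof.* Fix $a\notin E$ and a disc $B$. Let $\|\cdot\|$ be the norm of $L^2(B)$, and put $\phi_b(z)=\max(0,-\log|z-b|)$.

**(i) The atoms of $\mu_{2m,a}$ are small.** Let $s_n(b)=\sum_{g\in W_n}\operatorname{ord}_b g\le D^n$, where $\operatorname{ord}$ denotes local degree. Suppose $s_2(b)=D^2$. Then $\operatorname{ord}_b g_i=d_i$ and $\operatorname{ord}_{g_i(b)}g_j=d_j$ for all $i,j$. Take $j$ with $d_j\ge2$. Both $b$ and $g_i(b)$ are then the unique critical point of $g_j$. So $g_i(b)=b$ for all $i$, and $b\in E$.

Hence $s_2\le D^2-1$ on $\mathbb C\setminus E$. This set is forward and backward invariant under each $g_i$. Local degrees multiply under composition, so $s_{2m}\le(D^2-1)^m$ on it. Writing $\mu_{2m,a}=\sum_b p_b\delta_b$ with distinct points $b$, we obtain
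$$
\sum_b p_b^2\le\max_b p_b\le\varepsilon_m:=(1-D^{-2})^m .
$$

**(ii) A uniform bound.** Let $g\in S$ have degree $d$ and leading coefficient $\lambda$. Its zeros lie in $\{|z|<R\}$, so $1\le|g(R)|\le|\lambda|(2R)^d$. Factoring $g-b$ gives
$$
\phi_b\circ g\le d\log(2R)+\sum_{g(x)=b}\phi_x .
$$
Each $\phi_x$ is a translate of $\phi_0\in L^2(\mathbb C)$. Hence $\|\phi_b\circ g\|\le K\deg g$, with $K$ independent of $b$ and $g$.

**(iii) Convergence.** For each $b$, the function $\log|\cdot-b|+\phi_b-\ell$ extends to a bounded function on $\mathbb C$. Taking $b=a$ and applying $T^n$ shows that $\|u_{n,a}+T^n\phi_a-G\|\to0$. So we must show that $\|T^n\phi_a\|\to0$.

Fix $m$, and take the $p_b$ from (i). The same boundedness, together with (2) and (3), shows that $T^{2m}\phi_a-\sum_bp_b\phi_b$ is bounded off the finite set of points $b$. These points are distinct, so at any $z$ all but at most one of the values $\phi_b(z)$ are bounded by a constant independent of $z$. Therefore, for some constant $C_m$,
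$$
T^{2m}\phi_a\le\psi+C_m,\qquad\text{where }\ \psi=\Big(\sum_b p_b^2\phi_b^2\Big)^{1/2}.
$$
By (i) and (ii), $\|\psi\circ g\|\le K\sqrt{\varepsilon_m}\,\deg g$ for all $g\in S$. Summing over $W_n$ gives $\|T^n\psi\|\le K\sqrt{\varepsilon_m}$. Since $0\le T^{n+2m}\phi_a\le T^n\psi+C_m\theta^n$, we get
$$
\limsup_{n}\|T^n\phi_a\|\le K\sqrt{\varepsilon_m}.
$$
Letting $m\to\infty$ proves that $u_{n,a}\to G$ in $L^2(B)$.

By (3), $\mu_{n,a}=\frac1{2\pi}\Delta u_{n,a}$, so $\mu_{n,a}\to\frac1{2\pi}\Delta G$ as distributions. By (1), these probability measures are supported in one compact set. Hence the convergence is weak\*, and the limit is a probability measure. ∎
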